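\documentclass[letterpaper]{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[The Ergodic Theorem for Lower Probabilities]{A Direct Proof of the
Ergodic Theorem for Lower Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Ergodic Theorem for lower
probabilities of Cerreia-Vioglio, Maccheroni, and Marinacci. It uses no
Banach-Mazur limit, no invariant measure, and no earlier ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to prove, from first principles, the Ergodic Theorem
of Cerreia-Vioglio, Maccheroni, and Marinacci \cite[Theorem 2]{CMM} for lower
probabilities, that is, for lower envelopes of compact sets of probability
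measures.

Let $\tau$ be a measurable transformation of a measurable space
$(\Omega,\mathcal{F})$, and let $\nu=\min_{P\in\mathcal{M}}P$ be a lower
probability that $\tau$ leaves invariant. The theorem (Theorem \ref{thm:erg}
below) asserts that the time averages
\begin{equation*}
\frac{1}{n}\sum_{k=0}^{n-1}f\circ\tau^{k}
\end{equation*}
of a bounded measurable function $f$ converge $\nu$-almost surely. For
ergodic $\nu$, it also places their limit between two Choquet integrals. The
difficulty is that the individual measures $P\in\mathcal{M}$ need not be
invariant.

The proofs known to us have two stages. First, a Banach-Mazur limit is used to
build from $P$ a new set function, which is shown to be countably additive,
invariant, and equal to $P$ on invariant events. Second, Birkhoff's theorem is
applied to this new measure. This is the route of \cite{CMM}. The shortest
version we know is that of Sheng and Song \cite[Lemma 2.4 and the proof of
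Theorem 3.4]{SS}, who condense the first stage but keep both. Feng, Wu, and
Zhao \cite{FWZ} and Feng, Huang, Liu, and Zhao \cite{FHLZ} build on the
results of \cite{CMM}, and Huang, Liu, Peng, and Qu \cite{HLPQ} adapt the
construction to sublinear expectations.

We dispense with both stages. Our proof of convergence consists of one
pointwise inequality, which we sum along the orbit and integrate against $P$
itself. Its only other ingredient is that the conjugate of $\nu$ is continuous
at the empty set (Lemma \ref{lem:cont}). The whole argument is about as long
as the short proofs of Birkhoff's theorem for bounded functions, which it
contains as the case $\mathcal{M}=\{P\}$.

The devices we use come from the additive theory. The recursion for maxima of
partial sums is that of Garsia \cite{Gar}, and its summed form is a variant of
the lemma on leaders of Riesz \cite{Rie} (see Karlsson \cite{Kar}). Comparing
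$f$ with the upper limit of its averages, lowered by $\varepsilon$, goes back
at least to Katznelson and Weiss \cite{KW}; our use of it, and of the symmetry
between $f$ and $-f$, follows Keane and Petersen \cite{KP}. Gray
\cite[Section 7.2]{Gra} carries the method of \cite{KW} over to asymptotically
mean stationary measures, by means of their invariant mean. Our contribution
is to arrange these devices so that no invariant measure is needed: invariance
serves only to bound an error term from above, and the conjugate of $\nu$
provides that bound.

The invariant measures of the first stage then come out as a consequence of
the theorem (Corollary \ref{cor:inv}). We also recover the Strong Law of Large
Numbers of \cite{CMM}, without its convexity assumption (Theorem
\ref{thm:SLLN}).

\section{Mathematical Preliminaries}

\subsection{Set functions}

Fix a measurable space $(\Omega,\mathcal{F})$. We write
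$\Delta^{\sigma}(\Omega,\mathcal{F})$ for the set of its countably additive
probability measures. It carries the weak* topology, the coarsest one for
which $P\mapsto P(A)$ is continuous for every $A\in\mathcal{F}$. A set
function $\nu:\mathcal{F}\rightarrow[0,1]$ is

\begin{enumerate}
\item[(i)] \emph{a capacity} if it is monotone, with $\nu(\emptyset)=0$ and
$\nu(\Omega)=1$;

\item[(ii)] \emph{a lower probability} if, for some nonempty compact set
$\mathcal{M}\subseteq\Delta^{\sigma}(\Omega,\mathcal{F})$,
\begin{equation*}
\nu(A)=\min_{P\in\mathcal{M}}P(A)\qquad\forall A\in\mathcal{F}.
\end{equation*}
\end{enumerate}

The \emph{conjugate} of a lower probability $\nu$ is the capacity
\begin{equation*}
\bar{\nu}(A)=1-\nu(A^{c})=\max_{P\in\mathcal{M}}P(A)\qquad\forall
A\in\mathcal{F}.
\end{equation*}
Its \emph{core}, $\mathrm{core}(\nu)$, consists of the finitely additive
probabilities $P$ with $P\geq\nu$ or, equivalently, $P\leq\bar{\nu}$.

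A property holds $\nu$-a.s.\ when it holds throughout an event $A$ with
$\nu(A)=1$. Since $\nu(A)=1$ means that $P(A)=1$ for all $P\in\mathcal{M}$,
countably many properties that each hold $\nu$-a.s.\ also hold jointly
$\nu$-a.s.

\subsection{Integrals}

Let $B(\Omega,\mathcal{F})$ be the space of bounded, real valued,
$\mathcal{F}$-measurable functions. The Choquet integral of
$f\in B(\Omega,\mathcal{F})$ against a capacity $\nu$ is
\begin{equation}
\int_{\Omega}fd\nu=\int_{0}^{\infty}\nu(\{f\geq t\})dt
+\int_{-\infty}^{0}\left[\nu(\{f\geq t\})-1\right]dt.  \label{eq:cho}
\end{equation}
For a probability measure this is the usual integral. The change of variable
$t\mapsto-t$ gives
\begin{equation}
\int_{\Omega}(-f)d\nu=-\int_{\Omega}fd\bar{\nu},  \label{eq:sign}
\end{equation}
because $\nu(\{f\leq t\})$ and $\nu(\{f<t\})$ differ for at most countably
many $t$.

\section{Ergodic Theorem}

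\subsection{Invariant Capacities}

Let $\tau:\Omega\rightarrow\Omega$ be measurable, and let $\mathcal{G}$ be the
$\sigma$-algebra of events $A\in\mathcal{F}$ with $\tau^{-1}(A)=A$. We adopt
the terminology of \cite{CMM}.

\begin{definition}
A capacity $\nu$ is called invariant when $\nu(\tau^{-1}(A))=\nu(A)$ for every
$A\in\mathcal{F}$. It is called ergodic when $\nu(A)\in\{0,1\}$ for every
$A\in\mathcal{G}$.
\end{definition}

If $\nu$ is an invariant lower probability, then $\bar{\nu}$ is invariant too,
as preimages commute with complements. Hence, for every
$P\in\mathrm{core}(\nu)$, and in particular for every $P\in\mathcal{M}$,
\begin{equation}
P(\tau^{-k}(A))\leq\bar{\nu}(A)\qquad\forall A\in\mathcal{F},\ \forall k\geq0.
\label{eq:dom}
\end{equation}
The proof of our main result uses invariance only through (\ref{eq:dom}).

\subsection{Convergence of Time Averages}

For $f\in B(\Omega,\mathcal{F})$, set $S_{0}f=0$ and
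\begin{equation*}
S_{n}f=\sum_{k=0}^{n-1}f\circ\tau^{k}\qquad\forall n\geq1.
\end{equation*}
The following is \cite[Theorem 2]{CMM}, with the same hypotheses and
conclusions.

\begin{theorem}
\label{thm:erg}Let $\nu$ be an invariant lower probability on an arbitrary
measurable space $(\Omega,\mathcal{F})$, and let $f\in B(\Omega,\mathcal{F})$.
There is a function $f^{\star}\in B(\Omega,\mathcal{G})$ such that
\begin{equation*}
\lim_{n}\frac{S_{n}f}{n}=f^{\star}\qquad\nu\text{-a.s.}
\end{equation*}
If $\nu$ is also ergodic, then
\begin{equation*}
\int_{\Omega}f^{\star}d\nu\leq\lim_{n}\frac{S_{n}f}{n}\leq
\int_{\Omega}f^{\star}d\bar{\nu}\qquad\nu\text{-a.s.}
\end{equation*}
\end{theorem}

The idea of the proof is as follows. Let $f^{\star}$ be the upper limit of the
averages. Along every orbit, the partial sums of $f-f^{\star}+\varepsilon$
become positive at some time. The event that this has not happened by time $n$
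therefore has small conjugate capacity and so, by (\ref{eq:dom}), all its
preimages have small probability. The $n$-th partial sum can be negative only
to the extent that the orbit visits such events. Thus, the expected averages
of $f$ are asymptotically at least the expectation of their upper limit. By
symmetry, they are asymptotically at most the expectation of their lower
limit, and so the two limits coincide.

Our first corollary is essentially \cite[Corollary 1]{CMM}. There it is a step
towards Theorem \ref{thm:erg}. Here it follows from the theorem, and an
ordinary limit takes the place of the Banach-Mazur limit.

\begin{corollary}
\label{cor:inv}Let $\nu$ be an invariant lower probability and
$P\in\mathrm{core}(\nu)$. The limit
\begin{equation*}
\hat{P}(A)=\lim_{n}\frac{1}{n}\sum_{k=0}^{n-1}P(\tau^{-k}(A))
\end{equation*}
exists for every $A\in\mathcal{F}$. It defines an invariant probability
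measure in $\mathrm{core}(\nu)$ that agrees with $P$ on $\mathcal{G}$.
\end{corollary}

The second corollary bounds the limit in terms of $f$ itself. It is obtained
in \cite[Corollary 2]{CMM} under additional assumptions, convexity among them.
As stated, it also follows from the sharper bounds of
\cite[Theorem 3.4]{SS}.

\begin{corollary}
\label{cor:bounds}If $\nu$ is an invariant and ergodic lower probability and
$f\in B(\Omega,\mathcal{F})$, then
\begin{equation*}
\int_{\Omega}fd\nu\leq\lim_{n}\frac{S_{n}f}{n}\leq\int_{\Omega}fd\bar{\nu}
\qquad\nu\text{-a.s.}
\end{equation*}
\end{corollary}

\section{Strong Law of Large Numbers}

We now apply Corollary \ref{cor:bounds} to stochastic processes. A sequence
$\mathbf{f}=\{f_{n}\}_{n\in\mathbb{N}}$ in $B(\Omega,\mathcal{F})$ can be
viewed as a measurable map into $\mathbb{R}^{\mathbb{N}}$, with the
$\sigma$-algebra generated by the cylinders. Write
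$\nu_{\mathbf{f}}=\nu\circ\mathbf{f}^{-1}$, and let
$\theta(x_{1},x_{2},\ldots)=(x_{2},x_{3},\ldots)$ be the shift.

\begin{definition}
The process $\mathbf{f}$ is called stationary under $\nu$ when, for every
$k\geq0$ and every Borel set $E\subseteq\mathbb{R}^{k+1}$, the number
$\nu(\{(f_{n},\ldots,f_{n+k})\in E\})$ does not depend on $n$. It is called
ergodic under $\nu$ when $\nu_{\mathbf{f}}$ is ergodic for $\theta$.
\end{definition}

\begin{theorem}
\label{thm:SLLN}If $\mathbf{f}$ is stationary and ergodic under a lower
probability $\nu$, then
\begin{equation*}
\int_{\Omega}f_{1}d\nu\leq\lim_{n}\frac{1}{n}\sum_{k=1}^{n}f_{k}\leq
\int_{\Omega}f_{1}d\bar{\nu}\qquad\nu\text{-a.s.}
\end{equation*}
\end{theorem}

To conclude, we compare this statement with earlier ones. In
\cite[Theorem 4]{CMM}, $\nu$ is a convex capacity continuous at $\Omega$. Such
capacities are lower probabilities (see \cite[Section 2.1]{CMM}), so that
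result is included in Theorem \ref{thm:SLLN}; our passage to the sequence
space follows the one used there. Under a stronger notion of ergodicity, the
limit is a constant, as shown in \cite{FWZ} and \cite{FHLZ}.

\appendix

\section{Continuity of Lower Probabilities}

We need one standard fact, which is an instance of Dini's theorem.

\begin{lemma}
\label{lem:cont}If $\nu$ is a lower probability and
$B_{n}\downarrow\emptyset$, then $\bar{\nu}(B_{n})\rightarrow0$.
\end{lemma}

\noindent\textbf{Proof. }Let $\delta>0$. The closed sets
$\{P\in\mathcal{M}:P(B_{n})\geq\delta\}$ decrease with $n$, and their
intersection is empty because each $P$ is countably additive. As $\mathcal{M}$
is compact, they are empty for all large $n$.\hfill$\blacksquare$

\section{Proofs}

\noindent\textbf{Proof of Theorem \ref{thm:erg}. }Define
$f^{\star}=\limsup_{n}S_{n}f/n$ and $f_{\star}=\liminf_{n}S_{n}f/n$. Since
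$(S_{n}f)\circ\tau-S_{n}f=f\circ\tau^{n}-f$ is bounded uniformly in $n$, we
have $f^{\star}\circ\tau=f^{\star}$. In particular,
$f^{\star}\in B(\Omega,\mathcal{G})$.

Fix $P\in\mathcal{M}$ and $\varepsilon>0$. Put $g=f-f^{\star}+\varepsilon$,
$c=\sup|g|$, and
\begin{equation*}
M_{n}=\max_{0\leq j\leq n}S_{j}g\geq0,\qquad B_{n}=\{M_{n}=0\}.
\end{equation*}
Since $S_{n}g=S_{n}f-nf^{\star}+n\varepsilon$, we have
$\limsup_{n}S_{n}g/n=\varepsilon>0$ at every point. Hence
$B_{n}\downarrow\emptyset$. Next, observe that
\begin{equation}
M_{n}\leq g+c1_{B_{n}}+M_{n-1}\circ\tau\qquad\forall n\geq1.  \label{eq:key}
\end{equation}
Indeed, on $B_{n}$ the left side is $0$, while $g+c\geq0$. At a point outside
$B_{n}$, the maximum is attained at some $j\geq1$, and
$S_{j}g=g+(S_{j-1}g)\circ\tau\leq g+M_{n-1}\circ\tau$.

Iterating (\ref{eq:key}) down to $M_{0}=0$ gives
\begin{equation*}
0\leq M_{n}\leq S_{n}g+c\sum_{k=0}^{n-1}1_{B_{n-k}}\circ\tau^{k}.
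\end{equation*}
Integrate against $P$, use (\ref{eq:dom}), and divide by $n$ to obtain
\begin{equation*}
\int_{\Omega}f^{\star}dP\leq\int_{\Omega}\frac{S_{n}f}{n}dP+\varepsilon
+\frac{c}{n}\sum_{j=1}^{n}\bar{\nu}(B_{j}).
\end{equation*}
By Lemma \ref{lem:cont}, the last term tends to $0$. As $\varepsilon$ is
arbitrary, this proves the first inequality in
\begin{equation*}
\int_{\Omega}f^{\star}dP\leq\liminf_{n}\int_{\Omega}\frac{S_{n}f}{n}dP
\leq\limsup_{n}\int_{\Omega}\frac{S_{n}f}{n}dP\leq\int_{\Omega}f_{\star}dP,
\end{equation*}
and the last inequality is the first one applied to $-f$. Since
$f_{\star}\leq f^{\star}$, it follows that $P(\{f_{\star}=f^{\star}\})=1$.
This holds for every $P\in\mathcal{M}$, so
$\nu(\{f_{\star}=f^{\star}\})=1$, which is the first assertion.

\smallskip

Now let $\nu$ be ergodic and $h\in B(\Omega,\mathcal{G})$. We argue as in
\cite[Lemma 2]{CMM}. The nonincreasing function $t\mapsto\nu(\{h\geq t\})$
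takes only the values $0$ and $1$. So, for some $a\in\mathbb{R}$, it equals
$1$ for $t<a$ and $0$ for $t>a$, and (\ref{eq:cho}) gives
$a=\int_{\Omega}hd\nu$. Intersecting the events $\{h\geq a-1/j\}$,
$j\in\mathbb{N}$, we get $h\geq\int_{\Omega}hd\nu$ $\nu$-a.s. By
(\ref{eq:sign}), the choices $h=f^{\star}$ and $h=-f^{\star}$ yield the two
bounds.\hfill$\blacksquare$

\medskip

\noindent\textbf{Proof of Corollary \ref{cor:inv}. }By Lemma \ref{lem:cont},
every element of $\mathrm{core}(\nu)$ is countably additive. Since $P\geq\nu$,
Theorem \ref{thm:erg} shows that $S_{n}1_{A}/n$ converges $P$-a.s. Hence
$\hat{P}(A)$ exists, by bounded convergence. Clearly, $\hat{P}$ is a finitely
additive probability that agrees with $P$ on $\mathcal{G}$. By (\ref{eq:dom}),
it lies in $\mathrm{core}(\nu)$, and so it is countably additive. It is
invariant because the $n$-th averages for $A$ and for $\tau^{-1}(A)$ differ by
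at most $1/n$.\hfill$\blacksquare$

\medskip

\noindent\textbf{Proof of Corollary \ref{cor:bounds}. }Let
$a=\int_{\Omega}fd\nu$ and $P\in\mathcal{M}$. By invariance,
$P(\{f\circ\tau^{k}\geq t\})\geq\nu(\{f\geq t\})$ for all $k$ and $t$. Hence
$\int_{\Omega}f\circ\tau^{k}dP\geq a$, by (\ref{eq:cho}). Theorem
\ref{thm:erg} and bounded convergence give $\int_{\Omega}f^{\star}dP\geq a$,
so $P(\{f^{\star}\geq a\})>0$. Since the minimum defining $\nu$ is attained,
$\nu(\{f^{\star}\geq a\})>0$, and ergodicity forces this number to be $1$. For
the upper bound, replace $f$ with $-f$ and use
(\ref{eq:sign}).\hfill$\blacksquare$

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:SLLN}. }The map
$P\mapsto P\circ\mathbf{f}^{-1}$ is weak* continuous, so the image of
$\mathcal{M}$ is compact and $\nu_{\mathbf{f}}$ is a lower probability. We
have $|\nu_{\mathbf{f}}(C)-\nu_{\mathbf{f}}(D)|\leq
\bar{\nu}_{\mathbf{f}}(C\triangle D)$ for all events $C$ and $D$. By Lemma
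\ref{lem:cont}, $\nu_{\mathbf{f}}$ is therefore continuous along monotone
sequences of events. Thus, the events $C$ with
$\nu_{\mathbf{f}}(\theta^{-1}(C))=\nu_{\mathbf{f}}(C)$ form a monotone class.
By stationarity, this class contains the algebra of cylinders. A monotone
class that contains an algebra contains the $\sigma$-algebra it generates
\cite[Theorem 3.4]{Bil}, so $\nu_{\mathbf{f}}$ is invariant.

Let $m=\sup|f_{1}|$ and $\pi(x)=\max\{-m,\min\{x_{1},m\}\}$. Since
$\pi\circ\mathbf{f}=f_{1}$, the Choquet integrals of $\pi$ against
$\nu_{\mathbf{f}}$ and $\bar{\nu}_{\mathbf{f}}$ are those of $f_{1}$ against
$\nu$ and $\bar{\nu}$. By stationarity, $\nu(\{|f_{k}|\leq m\})=1$ for every
$k$. Hence, $\nu$-a.s., $\pi\circ\theta^{k-1}\circ\mathbf{f}=f_{k}$ for all
$k$. It remains to apply Corollary \ref{cor:bounds} to $\nu_{\mathbf{f}}$,
$\theta$, and $\pi$.\hfill$\blacksquare$

\begin{thebibliography}{99}

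\bibitem{Bil} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley,
New York, 1995.

\bibitem{CMM} S. Cerreia-Vioglio, F. Maccheroni, and M. Marinacci, Ergodic
theorems for lower probabilities, \emph{Proc. Amer. Math. Soc.} 144 (2016),
3381--3396. Numbering as in arXiv:1508.01329.

\bibitem{FHLZ} C. Feng, W. Huang, C. Liu, and H. Zhao, Ergodicity and mixing
of invariant capacities and applications, arXiv:2411.00663, 2024.

\bibitem{FWZ} C. Feng, P. Wu, and H. Zhao, Ergodicity of invariant capacities,
\emph{Stochastic Process. Appl.} 130 (2020); arXiv:1806.03990.

\bibitem{Gar} A. M. Garsia, A simple proof of E. Hopf's maximal ergodic
theorem, \emph{J. Math. Mech.} 14 (1965), 381--382.

\bibitem{Gra} R. M. Gray, \emph{Probability, Random Processes, and Ergodic
Properties}, Springer, New York, 1988.

\bibitem{HLPQ} W. Huang, C. Liu, S. Peng, and B. Qu, Ergodicity and mixing of
sublinear expectation system and applications, arXiv:2411.03512, 2024.

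\bibitem{Kar} A. Karlsson, A proof of the subadditive ergodic theorem, in
\emph{Groups, Graphs and Random Walks}, Cambridge University Press, Cambridge,
2017.

\bibitem{KW} Y. Katznelson and B. Weiss, A simple proof of some ergodic
theorems, \emph{Israel J. Math.} 42 (1982), 291--296.

\bibitem{KP} M. Keane and K. Petersen, Easy and nearly simultaneous proofs of
the Ergodic Theorem and Maximal Ergodic Theorem, \emph{IMS Lecture Notes
Monogr. Ser.} 48 (2006), 248--251; arXiv:math/0608251.

\bibitem{Rie} F. Riesz, Sur la th\'{e}orie ergodique, \emph{Comment. Math.
Helv.} 17 (1945), 221--239.

\bibitem{SS} Y. Sheng and Y. Song, Continuous ergodic capacities, \emph{Proc.
Amer. Math. Soc.} 152 (2024). Numbering as in arXiv:2303.02541.

\end{thebibliography}

\end{document}
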